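\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,cite}

\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bRic}{\overline{\mathrm{Ric}}}
\newcommand{\bn}{\bar\nabla}

\begin{document}

\begin{center}
{\Large\textbf{Copernican cosmography}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Piazza and Sch\"ucker showed that a homogeneous and isotropic linear connection leads to a cosmography with two scale factors and a modified distance duality. Here we remove the symmetry assumption. We take any connection whose geodesics preserve the length of their tangent vector. We ask only that every comoving observer see an isotropic Cosmic Microwave Background (CMB), no proper motions, and isotropic angular and luminosity distances, and we classify the resulting geometries locally. The two scale factors and the modified duality always follow. For positive spatial curvature, so does the full symmetry. For zero or negative curvature we find instead an explicit family of ``twisted'' spaces, which depend on a free function of two variables. When the two scale factors agree, the twisted universes have exactly the standard Hubble diagrams and an exactly isotropic blackbody CMB, although they are non-metric and in general inhomogeneous. The twist shows up as a $B$-type cosmic shear, which we compute in closed form.
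\end{abstract}

\section{Introduction}

Cosmography does not require free fall to derive from a metric. Piazza and Sch\"ucker~\cite{PS} made this concrete by imposing homogeneity and isotropy on a linear connection (see also~\cite{GM}). They found two scale factors: $a$ governs lengths and $b$ governs energies. Accordingly there are two redshifts, $y$ and $z$, and Etherington's relation becomes $D_L=(1+z)^{1/2}(1+y)^{3/2}D_A$. The blackbody spectrum of the CMB then forces $y$ and $z$ to agree at last scattering to about $10^{-4}$~\cite{EPUW}, which seems to leave little room for a non-metric universe.

The symmetry of a connection, however, is not something we observe. What we have is an isotropic sky, and the Copernican belief that other observers have one too. In a metric theory this is enough. An isotropic CMB implies the Friedmann-Lema\^itre-Robertson-Walker (FLRW) geometry if Einstein's equations hold with dust~\cite{EGS}, though not in general~\cite{CB,Ras}. Without field equations, Hasse and Perlick~\cite{HP} obtained FLRW for an expanding universe from a distance-redshift relation that is isotropic to third order. These theorems concern the Levi-Civita connection. Work on light in metric-affine backgrounds~\cite{SCRS,DA,DHOP} has addressed the propagation laws and the distance duality, mostly starting from Maxwell's equations. We know of no earlier solution of the Copernican problem for light that follows a general connection.

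In this paper we solve that problem, with the absence of proper motions counted as part of the isotropy of the sky. The redshift laws and the duality of~\cite{PS} turn out to follow from the observations alone. The symmetry assumed there follows only if space is positively curved. Otherwise an infinite-dimensional family of non-metric geometries survives, and the CMB spectrum does not constrain it at all. The precise statement is at the end of Sec.~\ref{sec:dist}, and the longest part of its proof is in the Appendix.

\section{Geometry}\label{sec:geo}

Light cones and clocks are recorded by a tensor $g$ of signature $+---$, and free fall by a connection $\nabla$. Geodesics do not feel the antisymmetric part of a connection, so we take $\nabla$ torsionless. We link $g$ and $\nabla$ only by requiring that $g(p,p)$ be constant along every geodesic with tangent $p$:
\begin{equation}\label{killing}
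(\nabla_X g)(X,X)=0\qquad\text{for all }X .
\end{equation}
Thus light stays on the light cone, and the affine parameter of a massive particle is its proper time. This condition goes back to Schr\"odinger~\cite{Sch}. It holds in the model of~\cite{PS}, and for the symmetric part of any metric-compatible connection with torsion. It leaves twenty components of $\nabla$ free at each event. The comoving observers and sources follow a unit time-like field $u$ with $\nabla_uu=0$. All fields are smooth.

As in~\cite{PS}, photons are conserved particles of energy $E=g(p,u)$, and $1+z$ is the ratio of emitted to received energy. We define $1+y$ as the factor by which the proper time between two successive photons is stretched. The square of the angular distance $D_A$ is the transverse area of a source divided by its solid angle. The luminosity distance $D_L$ is defined by the energy flux. A direction on the sky is a vector modulo $u$, up to a positive factor. Since $u$ is parallel along its own world lines, $\nabla$ transports directions, and this defines the observer's non-rotating frame.

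We assume the following for every comoving observer at every time.
\begin{itemize}
\item[(i)] \emph{The CMB has an isotropic colour temperature, and it cools.} That is, there is a function $T>0$ with $u(T)<0$ such that $E/T$ is constant along light rays. Nothing is assumed about the amplitude of the spectrum.
\item[(ii)] \emph{There are no proper motions.} Each comoving source keeps a fixed direction in the non-rotating frame.
\item[(iii)] \emph{The functions $D_A(z)$ and $D_L(z)$ do not depend on the direction.} They may depend on the observer and on time.
\end{itemize}

The answer will involve a three-dimensional space with a Riemannian metric $h$ and a torsionless connection $\D$. We call the pair \emph{standard} if $h$ has constant curvature $k$ and $\D$ is its Levi-Civita connection.

To describe the other possibility, take a constant $m\ge0$ and any smooth function $\phi(x^1,x^2)$. On $\mathbb R^3$ with coordinates $(x^1,x^2,r)$ define
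\begin{equation}\label{coframe}
\omega=\omega^1+i\omega^2=e^{m(r+i\phi)}(dx^1+i\,dx^2),\qquad
\theta=dr+\partial_1\phi\,dx^2-\partial_2\phi\,dx^1 .
\end{equation}
Write $w=\omega(\dot x)$ and $P=\theta(\dot x)$ for the components of a velocity. The \emph{twisted space} of curvature $k=-m^2$ is given by the metric and geodesic equations
\begin{equation}\label{twisted}
\boxed{h=|\omega|^2+\theta^2,\qquad \dot w=-mPw,\qquad \dot P=m|w|^2 .}
\end{equation}
These equations are quadratic in the velocity, so they define $\D$, and they conserve $|w|^2+P^2$. Differentiating~\eqref{coframe} gives
\begin{equation}\label{structure}
d\omega=m\,\theta\wedge\omega,\qquad d\theta=\B\,\omega^1\wedge\omega^2,\qquad \B=e^{-2mr}(\partial_1^2+\partial_2^2)\phi .
\end{equation}
We call $\B$ the twist. For $\B=0$ the space is standard.

The metric geodesics of $h$ obey $\dot w=-mPw-i\B Pw$, with the same equation for $\dot P$. So $\D$ is the Levi-Civita connection with a transverse, Lorentz-like force removed. The norm of the difference of the two connections is a fixed multiple of $|\B|$, which is therefore an invariant. Since $\B$ can be prescribed freely on $r=0$, the family is infinite-dimensional and its members are in general inhomogeneous. The simplest example is $m=0$ with $\phi$ proportional to $(x^1)^2+(x^2)^2$. There $h$ is the Nil (Bianchi II) metric, while the geodesics of $\D$ are straight coordinate lines.

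\section{Kinematics}\label{sec:kin}

We first draw the consequences of (i). Along a geodesic, $\dot E=(\nabla_pu^\flat)(p)$, where $u^\flat=g(u,\cdot)$. Let $X$ be orthogonal to $u$. Polarizing~\eqref{killing} and using $g(u,u)=1$, we get $(\nabla_ug)(u,X)=g(\nabla_Xu,u)$. Hence
\begin{equation}
(\nabla_uu^\flat)(X)=g(\nabla_Xu,u)=-(\nabla_Xu^\flat)(u),\qquad (\nabla_uu^\flat)(u)=0 .
\end{equation}
For $p=Eu+X$, therefore, $\dot E$ is a quadratic form in $X$ alone. For a photon with $E=1$, condition (i) says that this form equals $u(\ln T)+X(\ln T)$. The part odd in $X$ gives $X(T)=0$, and the even part fixes the quadratic form.

We can thus use $\sigma=-\ln T$ as time, together with comoving coordinates $x^i$:
\begin{equation}
g=N^2d\sigma^2-q_{ij}\,dx^idx^j,\qquad E=N\dot\sigma,\qquad \dot E=-q(\dot x,\dot x)/N .
\end{equation}
The last equation holds for every geodesic. Since $E^2-q(\dot x,\dot x)$ is conserved,
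\begin{equation}\label{momentum}
\frac{d}{d\lambda}\,q(\dot x,\dot x)=-2\dot\sigma\,q(\dot x,\dot x),
\end{equation}
where $\lambda$ is the affine parameter.

Next we use (ii). The comoving world lines are geodesics, so $\Gamma^i_{00}=0$. A source at $x+\epsilon\xi$ is seen in the direction $\xi+O(\epsilon)$. Every fixed coordinate direction $\xi$ must then be parallel along the observer's world line, which means $\Gamma^i_{0j}=c\,\delta^i_j$ for some function $c$. It follows that $\ddot x^i+\Gamma^i_{jl}\dot x^j\dot x^l$ is proportional to $\dot x^i$ on every geodesic. To the next order, the source is therefore seen in the direction
\begin{equation}
\xi^i+\tfrac12\epsilon\,\Gamma^i_{jl}(\sigma,x)\,\xi^j\xi^l+O(\epsilon^2).
\end{equation}
This direction must not depend on $\sigma$. So $\Gamma^i_{jl}\xi^j\xi^l$ can change in time only by a multiple of $\xi^i$, with a coefficient that is necessarily linear in $\xi$.

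Fix a time $\sigma_0$. Let $h=q(\sigma_0)$, and let $\D$ be the spatial connection with coefficients $\Gamma^i_{jl}(\sigma_0,x)$. We have shown that
\begin{equation}
\D_{\dot x}\dot x=\big[\rho(\dot x)-2c\dot\sigma\big]\dot x
\end{equation}
for a spatial one-form $\rho$ that vanishes at $\sigma_0$. Insert this in~\eqref{momentum}. The terms with and without $\dot\sigma$ give
\begin{equation}\label{split}
\partial_\sigma q=(4c-2)\,q,\qquad (\D_Xq)(X,X)=-2\rho(X)\,q(X,X).
\end{equation}
With $d$ denoting the spatial differential from now on, we conclude that
\begin{equation}\label{reduced}
q=e^{2\psi}h,\qquad \psi(\sigma_0,x)=0,\qquad (\D_Xh)(X,X)=0,\qquad \rho=-d\psi .
\end{equation}
At all times, then, light travels along the geodesics of $\D$. These are affinely parametrized by their $h$-length $s$, and $N|d\sigma|=e^\psi ds$ along a ray. At this stage $N$ and $\psi$ can still depend on position.

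\section{Distances and cosmological probes}\label{sec:dist}

Follow a ray backwards from the observer $O$, with initial unit tangent $v$, to a source $S$ at comoving distance $s$. Along it $d\sigma/ds=-\nu$, where $\nu=e^\psi/N$. Let $\Theta_{OS}^2$ be the transverse $h$-area at $S$, per unit solid angle, of a thin bundle with vertex $O$. Define $\Theta_{SO}$ in the same way with the ends exchanged. A photon loses energy by the factor $1+z$, and the arrival rate drops by $1+y$, so
\begin{equation}\label{DADL}
D_A=e^{\psi_S}\,\Theta_{OS},\qquad D_L=\sqrt{(1+z)(1+y)}\;e^{\psi_O}\,\Theta_{SO}.
\end{equation}

Jacobi fields of $\D$, taken modulo the tangent and expanded in a parallel frame, obey a $2\times2$ system $\J''+R_v\J=0$. Here $R_vX=R(X,v)v$ need not be symmetric, but the $4\times4$ Wronskian is still constant. Apply this to the two matrix solutions that vanish, with unit derivative, at $O$ and at $S$. Evaluating the Wronskian at both ends shows that they have the same determinant $\Delta=s^2+O(s^4)$ at their far ends. If we define the one-form $\tau$ by $\D\,\vol_h=\tau\otimes\vol_h$, then
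\begin{equation}\label{recip}
\Theta_{OS}^2=\Delta\,\exp\int_O^S\tau,\qquad \Theta_{SO}^2=\Delta\,\exp\Big(-\int_O^S\tau\Big).
\end{equation}

Now expand around $O$. With $Z=\ln(1+z)=\sigma_O-\sigma_S$ we have
\begin{align}
Z&=\nu s+\tfrac12\big[v(\nu)-\nu\,\partial_\sigma\nu\big]s^2+O(s^3),\\
\ln(1+y)&=\big[-v(\ln N)+\nu\,\partial_\sigma\ln N+\partial_\sigma\nu\big]s+O(s^2).
\end{align}
The second line follows from $1+y=N_O\,\delta\sigma_O/(N_S\,\delta\sigma_S)$. Eliminating $s$ from~\eqref{DADL}, we find
\begin{align}
\ln\frac{D_A}{NZ}&=\frac{Z}{2\nu}\,\big(d\psi+\tau+d\ln N\big)(v)+\dots,\\
\ln\frac{D_L}{D_A}&=-\frac{Z}{\nu}\,\big(d\psi+\tau+\tfrac12\,d\ln N\big)(v)+\dots,
\end{align}
where the dots stand for direction-independent terms and for terms $O(Z^2)$. By (iii) both dipoles vanish. Hence $dN=0$ and $d\psi=-\tau$. But $\tau$ does not depend on time, and $d\psi=0$ at $\sigma_0$. So $\tau=0$, and $d\psi=0$ at all times.

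We may now set $dt=N\,d\sigma$, $a(t)=e^\psi$ and $b(t)=1/T$, with $H_a=\dot a/a$ and $H_b=\dot b/b$. The equation for $\dot E$, together with~\eqref{split} and~\eqref{reduced}, determines the whole connection:
\begin{equation}\label{model}
\boxed{\begin{gathered}
g=dt^2-a^2h,\qquad \Gamma^0_{ij}=a^2H_b\,h_{ij},\qquad \Gamma^i_{0j}=\tfrac12(H_a+H_b)\,\delta^i_j,\\
\Gamma^i_{jl}=\D^i_{jl}(x),\qquad \Gamma^0_{00}=\Gamma^0_{0i}=\Gamma^i_{00}=0 .
\end{gathered}}
\end{equation}
For a standard space this is the connection of~\cite{PS}. Whatever the space, we have $1+z=b_O/b_S$ and $1+y=a_O/a_S$. Also $\Theta_{OS}=\Theta_{SO}\equiv\Theta$, so that
\begin{equation}\label{duality}
\boxed{D_L=(1+z)^{1/2}(1+y)^{3/2}D_A,\qquad D_A=a_S\,\Theta .}
\end{equation}
Surface brightness scales as $(D_A/D_L)^2$. A Planck spectrum therefore arrives with temperature $T_S/(1+z)$ and with its amplitude multiplied by $(1+z)^3/(1+y)^3$. It stays a blackbody at all times if and only if $a\propto b$.

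One condition in (iii) remains. The comoving distance $s=\int dt/a$ is a function of $z$ with non-zero derivative, so $\Theta(x,v,s)$ must be independent of $v$. For a Levi-Civita connection this defines a harmonic space, and in three dimensions it implies constant curvature~\cite{Besse}. For a general $\D$ we solve the condition in the Appendix. The only solutions are the standard and the twisted spaces.

Let us check that the twisted spaces do satisfy it, and see how they can be detected. Put $S_k(s)=\sinh(ms)/m$, which is $s$ for $m=0$. The phase of $w$ is constant along a geodesic of~\eqref{twisted}, so after a constant rotation of $\omega$ we can write $w=\sin\vartheta$ and $P=\cos\vartheta$, with $\dot\vartheta=-m\sin\vartheta$. We take $w\neq0$; the poles follow by continuity. Then $P=\tanh(ms+{\rm const})$, and with $\ell=w(s)/w(0)$ one checks that
\begin{equation}\label{ident}
\dot S_k=mPS_k+\ell,\qquad 1-P(s)P(s')=w(s)w(s')\cosh m(s-s').
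\end{equation}
By~\eqref{structure}, the components $\xi^1+i\xi^2=\omega(J)$ and $\eta=\theta(J)$ of a Jacobi field obey
\begin{equation}
\dot\xi=\delta w+m(P\xi-\eta w),\qquad \dot\eta=\delta P+\B\,w\,\xi^2 .
\end{equation}

A unit change of the initial polar angle has $(\delta w,\delta P)=\ell\,(P,-w)$. The solution is $(\xi,\eta)=S_k\,(P,-w)$. A unit change in the azimuthal direction has $(\delta w,\delta P)=(i\ell,0)$. In that case
\begin{equation}
\xi^2=S_k,\qquad \dot\eta=\B\,w\,S_k,\qquad \frac{d}{ds}(w\xi^1)=-\eta\dot P .
\end{equation}
Integrating by parts, the polar component of this second field is
\begin{equation}
P\xi^1-w\eta=-\frac1{w(s)}\int_0^s\big[1-P(s)P(s')\big]\,\dot\eta(s')\,ds' .
\end{equation}
In orthonormal polar and azimuthal frames, the map from angles on the sky to comoving positions at the source is therefore
\begin{equation}\label{shear}
\boxed{\begin{gathered}
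S_k(s)\begin{pmatrix}1&\varsigma\\0&1\end{pmatrix},\\
\varsigma=-\frac1{S_k(s)}\int_0^s\cosh m(s-s')\,S_k(s')\,\B\,\sin^2\vartheta\;ds' ,
\end{gathered}}
\end{equation}
where $\B$ and $\vartheta$ are evaluated at $s'$. The determinant does not contain the twist. Thus $\Theta=S_k(s)$ exactly, at every distance and for every $\phi$.

With any standard or twisted space, the connection~\eqref{model} satisfies~\eqref{killing} by direct substitution. It conserves $Eb$ along light rays, which is (i). Its rays have time-independent spatial tracks and $\Gamma^i_{0j}\propto\delta^i_j$, which gives (ii). Condition (iii) follows from~\eqref{duality}. We can now collect our findings.

\medskip
\noindent\textbf{Result.} \emph{Let $g$, $\nabla$ and $u$ be as in Sec.~\ref{sec:geo}, and suppose that (i)--(iii) hold. Then around every event the geometry has the form~\eqref{model} with $\dot b>0$, the duality~\eqref{duality} holds, and the Ricci tensor of $\D$ is $2kh$ for a constant $k$.
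\begin{itemize}
\item If $k>0$, space is standard.
\item If $k\le0$, every point of a dense open subset of space has a neighbourhood that is a piece of a twisted space~\eqref{twisted} with $m=\sqrt{-k}$.
\end{itemize}
Conversely, take any positive $a(t)$ and $b(t)$ with $\dot b>0$, and any standard or twisted space. Then~\eqref{model} satisfies (i)--(iii) exactly, and $D_A(z)$ and $D_L(z)$ are those of the symmetric model with the same $a$, $b$ and $k$.}
\medskip

The direct statement uses $D_L$ only through order $z^2$, and $D_A$ only through order $z^7$.

\section{Discussion}

An isotropic sky leaves room for two independent kinds of non-metricity. One is the ratio $a/b$ of~\cite{PS}, which is constrained by the CMB spectrum. The other is the twist, which the spectrum does not see.

Indeed, take $a=b$ and any twisted space. Redshifts, both Hubble diagrams, the Tolman test and the redshift drift are those of the flat or open FLRW universe with scale factor $a$. So are the number counts for a uniform comoving density, since $\vol_h=\Theta^2ds\,d\Omega$. Etherington's relation holds, and every comoving observer sees a perfectly isotropic blackbody. Yet where $\B\ne0$ the rays are not the null geodesics of $g$, and hence not those of any metric with the same light cones. No smallness of $\B$ is required.

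The twist appears in the shapes of images. By~\eqref{shear}, a round source is seen with axis ratio $\big(\sqrt{1+\varsigma^2/4}+|\varsigma|/2\big)^2$, and for nearby sources
\begin{equation}
\varsigma=-\tfrac12\,\B\,s\,\sin^2\vartheta+O(s^2).
\end{equation}
To this order the axes lie at $45^\circ$ to the meridians, so the pattern is a $B$-type quadrupole. It grows linearly with distance, whereas metric lensing starts at second order.

This also tells us what must be added to (i)--(iii) to recover the familiar models. If no observer sees shear at first order in $z$, then $\B=0$ on a dense set. By continuity space is standard, and we obtain exactly the model of~\cite{PS}. If the CMB also stays a blackbody, then $a\propto b$ and $\nabla$ is the Levi-Civita connection of an FLRW metric. For $k>0$ the shear test is not needed. For $k\le0$ it cannot be omitted, so the conclusion of Hasse and Perlick does not extend to non-metric connections.

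Our analysis has three limitations. Like~\cite{PS}, it treats photons as particles and supplies no field equations. The classification is local, and for $k\le0$ it does not describe how different twisted patches may be joined. Finally, we have not determined which further geometries appear if (i) or (ii) is dropped.

\section*{Appendix}

Here we classify the three-dimensional pairs $(h,\D)$ such that
\begin{equation}\label{problem}
(\D_Xh)(X,X)=0,\qquad \D\,\vol=0,\qquad \Theta(x,v,s)\ \text{is independent of}\ v ,
\end{equation}
where $\vol=\vol_h$ and $v$ is a unit vector. Our conventions are $R(X,Y)=[\D_X,\D_Y]-\D_{[X,Y]}$ and $\Ric(Y,Z)=\tr\big(X\mapsto R(X,Y)Z\big)$. The Ricci tensor is symmetric because the volume is parallel.

\subsection*{Expansion of the distance}

We follow the classical method for harmonic spaces~\cite{Besse}, without assuming that $R_v$ is symmetric. Let $F$ be the traceless part of $R_v$ acting on vectors modulo $v$. We have $\Theta^2=\det\J$, and we write $\J'\J^{-1}=\Theta'/\Theta+\Xi$ with $\Xi$ traceless. The square of a traceless $2\times2$ matrix is a multiple of the identity, so the Jacobi equation splits into
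\begin{equation}\label{sachs}
\frac{\Theta''}{\Theta}=-\tfrac12\Ric(v,v)-\tfrac12\tr\Xi^2,\qquad (\Theta^2\Xi)'=-\Theta^2F .
\end{equation}
Here $\Xi=O(s)$. Isotropy of the first equation at order $s^0$ gives $\Ric=2k(x)h$. At order $s^1$ it says that $v(k)$ is independent of $v$, so $k$ is constant. Consequently $\tr\Xi^2$ is isotropic.

The second equation gives
\begin{equation}
\Xi=-\frac s3F-\frac{s^2}4F'-\frac{s^3}{10}F''+{\rm const}\cdot s^3F+O(s^4),
\end{equation}
with $F$ and its derivatives evaluated at $s=0$. So $\tr F^2$ is independent of $v$, and we show below that it vanishes identically. Granting this, we have $\tr FF'=0$ and $\tr FF''=-\tr F'^2$, whence
\begin{equation}\label{ledger}
\tr\Xi^2=\Big(\frac1{16}-\frac1{15}\Big)s^4\,\tr F'^2+O(s^5).
\end{equation}
Thus $\tr F'^2$ is also independent of $v$. This uses $\Theta$ through order $s^7$, and we need nothing beyond it.

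\subsection*{A preferred direction}

Write $R(X,Y)Z=k\,[h(Y,Z)X-h(X,Z)Y]+W(X,Y)Z$. As is usual in three-dimensional projective geometry~\cite{DE}, we encode $W$ in a tensor $V^{ij}{}_l$ by
\begin{equation}
\eta\big(W(X,Y)Z\big)=V\big(\vol(X,Y,\cdot),\eta\,;Z\big)
\end{equation}
for every covector $\eta$. The vanishing Ricci trace of $W$ makes $V$ symmetric in its upper indices. The first Bianchi identity makes it traceless.

The determinant of $F_v$ is that of the quadratic form $V(\xi,\xi;v)$ on the plane $\xi(v)=0$. We know that it is constant on the unit sphere. If it were negative, the eigendirections of the form would give a continuous line field on the sphere, which is impossible. If it were positive, the form would be definite with a constant sign, whereas it changes sign under $v\to-v$. Hence $\det F=0$, that is, $\tr F^2=0$. An argument of this kind was used by Gilkey and Nik\v cevi\'c~\cite{GN} for affine Osserman connections.

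Now take a point where $W\neq0$. We claim that there are a unit vector $e$ and a covector $\alpha\ne0$ with
\begin{equation}\label{factor}
V(\xi,\xi;v)=\alpha(v)\,\xi(e)^2-\tfrac12\,\alpha(e)\,\xi(e)\,\xi(v).
\end{equation}
To see this, work in the ring $\mathbb R[v,\xi]/(\xi(v))$, graded by the degrees in $v$ and in $\xi$. The element $v^1$ is prime, and inverting it gives a localized polynomial ring. By Nagata's criterion~\cite{Mat}, a Noetherian domain that becomes factorial on inverting a prime is factorial, so our ring has unique factorization.

In this ring $V\neq0$, because $V$ is traceless. Over the rational functions of $v$, it is a binary quadratic form with zero discriminant. Hence $p_1(v)V=p_2(v)L^2$ for polynomials $p_1,p_2$ and some $L$ linear in $\xi$. The square of the irreducible factor of $L$ that contains $\xi$ must divide $V$. Since $V$ has degree one in $v$, that factor has the form $\xi(e)$ and the cofactor has the form $\alpha(v)$. Tracelessness then fixes the multiple of $\xi(v)$, which proves~\eqref{factor}.

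It follows that
\begin{equation}\label{nil}
F_vX=\alpha(v)\,\vol(X,v,e)\,e\pmod v,\qquad W(X,Y)e=\tfrac12\alpha(e)\,\vol(X,Y,e)\,e .
\end{equation}
The field $e$ can be chosen smooth, since it spans the intersection of the planes $\mathbb Rv+{\rm im}\,F_v$ for two generic $v$. Differentiating the first formula along a geodesic, we get
\begin{equation}
\tr F'^2=2\,\alpha(v)^2\,\vol(\D_ve,v,e)^2 .
\end{equation}
This is independent of $v$ and vanishes at $v=e$, so it vanishes for all $v$. Thus $\D_ve$ lies in the plane of $v$ and $e$. By linearity,
\begin{equation}\label{torse}
\D_Xe=\lambda\,\big(X-\theta(X)e\big)+\beta(X)\,e,\qquad \theta=h(e,\cdot),
\end{equation}
for a function $\lambda$ and a one-form $\beta$. The first condition in~\eqref{problem} gives $\beta(e)=0$.

Consider next an open set on which $W=0$. If $k\neq0$, the second Bianchi identity makes $\D h$ totally symmetric. By~\eqref{problem} it then vanishes, and space is standard. If $k=0$, the connection is flat, and we take $e$ along a parallel vector field. Equations~\eqref{nil} and~\eqref{torse} then hold with $\alpha=0$ and $\lambda=0$. It therefore remains to solve~\eqref{problem} under the assumptions~\eqref{nil} and~\eqref{torse}.

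\subsection*{Reduction to a surface}

Choose coordinates $(x^a,r)$, $a=1,2$, with $e=\partial_r$. Then $\theta=dr+A$ and $h=\theta^2+\gamma$, where $A_a$ and $\gamma_{ab}$ may depend on $r$. We remain free to shift $r$ by a function of $x^a$. Along a geodesic we put $P=\theta(v)$ and $\dot P=Q(v,v)$.

From~\eqref{torse} we have $(\D_X\theta)(e)=-\beta(X)$. Polarizing the first condition in~\eqref{problem} gives $\D_e\theta=\beta$. Hence $Q(e,\cdot)=0$ and $\partial_rA=2\beta$.

With $\hat\beta=\beta-\lambda\theta$, equation~\eqref{torse} also gives
\begin{equation}
R(X,Y)e=(d\lambda-\lambda\hat\beta)(X)\,Y-(d\lambda-\lambda\hat\beta)(Y)\,X+d\hat\beta(X,Y)\,e .
\end{equation}
Comparison with~\eqref{nil} yields $d\lambda-\lambda\hat\beta=-k\theta$ and $d\hat\beta(e,\cdot)=0$. Altogether,
\begin{equation}\label{S1}
\partial_rA=2\beta,\qquad \partial_r\beta=\lambda\beta,\qquad d\lambda=\lambda\beta-(\lambda^2+k)\,\theta .
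\end{equation}

The Christoffel symbols of $\D$ include $\Gamma^a_{br}=\lambda\delta^a_b$, $\Gamma^r_{ar}=\beta_a-\lambda A_a$ and $\Gamma^a_{rr}=\Gamma^r_{rr}=0$. For $X=X^a\partial_a$, the $a$-component of $R(e,X)X$ is $\partial_r\Gamma^a_{bc}X^bX^c$ plus a multiple of $X^a$. By~\eqref{nil}, this component is itself a multiple of $X^a$. The geodesics therefore project onto the geodesic paths of a connection $\bn$ on the surface $\{x^a\}$:
\begin{equation}
\bn_{\dot x}\dot x=\rho\,\dot x,\qquad \rho=-2\lambda P+\rho_0(\dot x).
\end{equation}
Here $\rho_0$ is a one-form on the surface that may depend on $r$. Any $r$-independent part of it can be absorbed in $\bn$.

From now on we write symmetric tensors as polynomials in $\dot x^a$. The derivative $\bn$ is taken at fixed $r$ and is symmetrized, as is its Ricci tensor $\bRic$. Conservation of $P^2+\gamma$ splits into terms with and without $P$:
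\begin{equation}\label{S2}
2Q=4\lambda\gamma-\partial_r\gamma,\qquad \bn\gamma-A\,\partial_r\gamma+2\rho_0\,\gamma=0 .
\end{equation}
Let $\mu=\sqrt{\det\gamma}$, and write $\bn_a\ln\mu=\partial_a\ln\mu-\bar\Gamma^b_{ba}$. Taking the traces of the Christoffel symbols, the condition $\D\,\vol=0$ becomes
\begin{equation}\label{S3}
\partial_r\ln\mu=2\lambda,\qquad \bn\ln\mu=\beta+2\lambda A-\tfrac32\rho_0 .
\end{equation}

Finally, project a Jacobi field to the surface, and let $j$ be its component modulo $\dot x$ in a $\bn$-parallel frame. It obeys $\ddot j-\rho\dot j+\bRic\,j=0$. On the other hand, $\D_v$ acts on $j$ as $d/ds-\rho/2$, and by~\eqref{nil} the operator $R_v$ acts on it as $k\,h(v,v)$. Comparing the two equations, we obtain
\begin{equation}\label{S4}
k\,(P^2+\gamma)=\bRic+\tfrac12\dot\rho-\tfrac14\rho^2 .
\end{equation}
This holds for every admissible choice of $\bn$.

We shall use two elementary facts.
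\begin{itemize}
\item[(a)] If the $2\times2$ form $G+tC$ is positive definite with constant determinant for $t$ in an interval, then $C=0$. Indeed, relative to one member of the family, $C$ has real eigenvalues with zero sum and zero product.
\item[(b)] Suppose a metric $G$ on the surface obeys $\bn G=2\varphi\,G$ as a cubic polynomial, and $\bn\ln\mu_G=2\varphi$. Then $\bn$ is the Weyl connection, obtained by adding $G(X,X)\varphi^\sharp-2\varphi(X)X$ to the Levi-Civita symbols of $G$. Its symmetric Ricci tensor is $(K_G+{\rm div}\,\varphi)\,G$, with $K_G$ the Gauss curvature. Indeed, the difference between $\bn$ and the Weyl connection is orthogonal to $X$. It thus equals $l(X)X^\perp$ for a linear form $l$, and its trace vanishes only if $l=0$.
\end{itemize}

\subsection*{Solution of the reduced equations}

\subsubsection*{The case $\lambda^2+k\neq0$}

We show that $W=0$ on any open set where $\lambda^2+k\ne0$. By~\eqref{S1}, $\partial_r\lambda=-(\lambda^2+k)\neq0$. We can therefore assume $\lambda\neq0$ and shift $r$ so that $\lambda=f'(r)/f(r)$, with $f''+kf=0$. The constant $\kappa=f'^2+kf^2$ is non-zero.

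The last equation of~\eqref{S1} now reads $\lambda\beta=(\lambda^2+k)A$. Differentiating it in $r$ gives $-k\beta=2k\beta$. So $A=\beta=0$ if $k\neq0$. If $k=0$, we can take $f=r$, and then $A=r^2A_0(x)$ and $\beta=\lambda A$.

Write $\gamma=f^2\tilde\gamma$. By~\eqref{S3} the area form of $\tilde\gamma$ is independent of $r$, and we choose $\bn$ so that this form is parallel. Then $\rho_0=2\lambda A$, so that $\rho=-2\dot f/f$. Equations~\eqref{S4} and~\eqref{S2} become
\begin{equation}\label{ermakov}
\ddot f/f+k\,(P^2+\gamma)=\bRic,\qquad Q=ff'\tilde\gamma-\tfrac12f^2\,\partial_r\tilde\gamma .
\end{equation}

For $k\ne0$ we have $\ddot f=f'Q-kfP^2$, and hence $\kappa\tilde\gamma-\frac12ff'\partial_r\tilde\gamma=\bRic$. The solution is $\tilde\gamma=\bRic/\kappa+\lambda^{-2}C(x)$, and $C=0$ by (a). By~\eqref{S2} and (b), $\bn$ is the Levi-Civita connection of $G=\bRic/\kappa$, which has curvature $\kappa$. Thus $h=dr^2+f^2G$ has constant curvature. The equations $\ddot r=ff'G$ and $\bn_{\dot x}(f^2\dot x)=0$ are those of its metric geodesics, so $W=0$.

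For $k=0$ we have $\ddot r=r\,\bRic$ and $\bn_{\dot x}(r^2\dot x)=0$. Hence $Q=r\,\bRic+r^2\bn A_0$, and~\eqref{ermakov} integrates to
\begin{equation}
\tilde\gamma=\bRic+2r\,\bn A_0+r^2C(x).
\end{equation}
This polynomial has constant determinant, so it is positive definite for all real $r$. In particular $G=\bRic$ is a metric with parallel area form. The second equation of~\eqref{S2} reads $\bn\tilde\gamma=r^2A_0\,\partial_r\tilde\gamma-2rA_0\tilde\gamma$, and its constant term is $\bn G=0$. By (b), $\bn$ is the Levi-Civita connection of a unit sphere. The geodesic equations are then those of straight lines in polar coordinates, so again $W=0$.

Wherever $W\neq0$, we must therefore have $\lambda^2=-k$. \emph{For $k>0$ this is impossible, and space is standard everywhere.} For $k=-m^2$ we can reverse $e$ if necessary and take $\lambda=m\geq0$.

\subsubsection*{The case $\lambda=m>0$}

Here~\eqref{S1} gives $\beta=0$ and $\partial_rA=0$. By~\eqref{S3}, $\rho_0$ is independent of $r$, and we absorb it in $\bn$, so that $\rho=-2mP$. Write $\gamma=e^{2mr}\tilde\gamma$, where $\det\tilde\gamma$ is independent of $r$. Equations~\eqref{S4} and~\eqref{S2} give
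\begin{equation}
\bRic=mQ-m^2\gamma=-\tfrac12\,m\,e^{2mr}\,\partial_r\tilde\gamma .
\end{equation}
Hence $\tilde\gamma=G(x)+m^{-2}e^{-2mr}\,\bRic$. By (a) we get $\bRic=0$, and so $Q=m\gamma$.

Choose isothermal coordinates and shift $r$ so that $G_{ab}=\delta_{ab}$. Equations~\eqref{S2} and~\eqref{S3} are the hypotheses of (b) with $\varphi=mA$. Then $\bRic=0$ means ${\rm div}A=0$, so that locally $A=\partial_1\phi\,dx^2-\partial_2\phi\,dx^1$.

In terms of $\zeta=x^1+ix^2$ we have $|\dot\zeta|^2A^\sharp=\big(A(\dot x)+i\dot\phi\big)\dot\zeta$. The projected geodesic equation becomes
\begin{equation}
\ddot\zeta=m\big[2A(\dot x)\dot\zeta-|\dot\zeta|^2A^\sharp\big]-2mP\dot\zeta=-m\,(\dot r+i\dot\phi+P)\,\dot\zeta .
\end{equation}
For $w=e^{m(r+i\phi)}\dot\zeta$ this is $\dot w=-mPw$, while $\dot P=Q=m|w|^2$. We have obtained the twisted space~\eqref{twisted}.

\subsubsection*{The case $\lambda=k=0$}

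Now $\beta$ and $\mu$ are independent of $r$, and $A=A_0(x)+2r\beta$. We absorb $\rho_0$ again, so that
\begin{equation}
\rho=0,\qquad \bRic=0,\qquad \bn\ln\mu=\beta,\qquad Q=-\tfrac12\partial_r\gamma .
\end{equation}
The remaining Christoffel symbols are $\Gamma^r_{ab}=\bn_{(a}A_{b)}-Q_{ab}$. For $X=X^a\partial_a$ they give $R(e,X)X=(\bn\beta-\beta^2-\partial_rQ)\,e$. By~\eqref{nil} this vanishes, and therefore
\begin{equation}\label{quadratic}
\gamma=G_0+2r\,G_1+r^2G_2,\qquad G_2=\beta^2-\bn\beta ,
\end{equation}
with $r$-independent coefficients. It suffices to treat open sets on which $G_2$ vanishes identically or nowhere, since their union is dense.

\emph{Suppose that $G_2=0$.} Then $G_1=0$ by (a), and $\bn\gamma=0$ by~\eqref{S2}. The connection $\nabla'=\bn-\beta\otimes1-1\otimes\beta$ satisfies the hypotheses of (b) with $\varphi=2\beta$, so its Ricci polynomial is a multiple of $\gamma$. For $\nabla'$ we have $\rho=-2\beta$, and~\eqref{S4} says that this polynomial equals $\bn\beta+\beta^2=2\beta^2$. A square is not a non-zero multiple of a positive definite binary form, so $\beta=0$.

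Hence $\gamma$ is flat, $\bn$ is its Levi-Civita connection, $Q=0$ and $A=A_0$. Solving a Poisson equation, we shift $r$ so that ${\rm div}A=0$. This is~\eqref{twisted} with $m=0$.

\emph{Suppose that $G_2\neq0$.} The determinant of~\eqref{quadratic} is constant, so $\gamma$ is positive definite for all real $r$. Thus $G_2=\varpi^2$ for a non-zero one-form $\varpi$. For $X\in\ker\varpi$, the quantity $\gamma(X,X)$ is positive and affine in $r$, hence constant. Completing the square in the direction $X$, we find
\begin{equation}
\gamma=(\eta+r\varpi)^2+\Omega^2,\qquad \Omega=\chi^2\varpi,
\end{equation}
with a one-form $\eta$ and a function $\chi>0$ that do not depend on $r$.

The powers $r^2$, $r^1$ and $r^0$ in the second equation of~\eqref{S2} give in turn
\begin{equation}\label{three}
\bn\varpi=2\beta\varpi,\qquad \bn\eta=A_0\varpi,\qquad \bn\Omega=0 .
\end{equation}
The first and the last imply $\beta=-d\ln\chi$. So the area form $\chi\,\Omega\wedge\eta$ is parallel. The full Ricci tensor of $\bn$ is then symmetric, hence zero, and $\bn$ is flat. Equation~\eqref{quadratic} becomes
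\begin{equation}\label{hess}
\bn\bn\chi=\chi^{-3}\,\Omega^2 .
\end{equation}

In affine coordinates, $\bn\Omega=0$ means that $\Omega$ is a constant form plus $c\,(x^1dx^2-x^2dx^1)$, with $c$ constant. The integral curves of $\ker\Omega$ are straight lines. Along such a line, with constant tangent $X$, the number $\eta(X)$ is constant by~\eqref{three}. Since $\chi\,\Omega\wedge\eta$ is parallel, $\chi\,\Omega(Y)$ is constant along the line as well, for any constant vector $Y$.

If $c\ne0$, the lines are rays from a common centre, and $\chi$ falls off as the inverse of the affine distance from it. This contradicts~\eqref{hess}, which makes $\chi$ affine along them. So $c=0$, and we can choose $\Omega=dx^1$ and $\chi\,\Omega\wedge\eta=dx^1\wedge dx^2$. Then $\chi=\chi(x^1)$ and $\chi''=\chi^{-3}$. After a translation of $x^1$, the solution obeys
\begin{equation}
\chi'^2+\chi^{-2}=\epsilon,\qquad \chi\chi'=\epsilon x^1,\qquad \chi^2=\epsilon\,(x^1)^2+1/\epsilon ,
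\end{equation}
for a constant $\epsilon>0$.

A shift of $r$ brings $\eta$ to $\chi^{-1}dx^2$, and then~\eqref{three} gives $A_0=-\chi'dx^2$. With $x^3=r/\chi$ and $\Lambda=dx^2+x^3dx^1$ we find $\theta=\chi\,dx^3-\chi'\Lambda$ and $\eta+r\varpi=\Lambda/\chi$. Therefore
\begin{equation}
h=(dx^1)^2+\epsilon^{-1}(dx^3)^2+\epsilon\,\big(dx^2+x^3dx^1-x^1dx^3\big)^2 .
\end{equation}
The geodesics obey $\ddot x^1=\ddot x^2=0$ and $\dot P=Q=-\chi^{-3}\dot x^1\Lambda(v)$. Differentiating $P=\chi\dot x^3-\chi'\Lambda(v)$ directly gives $\dot P=\chi\ddot x^3-\chi^{-3}\dot x^1\Lambda(v)$, so $\ddot x^3=0$ as well. After relabelling and rescaling the coordinates, this is the Nil example of Sec.~\ref{sec:geo}, namely~\eqref{twisted} with $m=0$ and $\phi=-\frac\epsilon2\big[(x^1)^2+(x^2)^2\big]$.

The set where $W\ne0$ and the interior of the set where $W=0$ are together open and dense. We have found a standard or twisted normal form on a dense open subset of each, which completes the proof.

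\end{document}
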